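\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\Kz}{\mathbf{K}_0}
\newcommand{\nh}{\mathrm{NH}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
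\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A categorical commutation relation for baby Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rizzo and Vaz realized a baby Verma module for small quantum $\slt$ as the Grothendieck group of the $p$-dg enhanced nilHecke algebras. After deforming their induction functor, we lift the commutation relation to functors on the same category: $EF$ is filtered by $\Pi K^{-1}$, $FE$ and $K$. For $p\geq 5$ we prove that the induction functor has to be changed and that the order of the filtration is forced. We also construct a $p$-differential commuting with the cyclotomic differential $d_N$, and use it to categorify the projection of a baby Verma module onto a Weyl module.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When $q^2$ is a root of unity of order $p$, the small quantum group $u_q(\slt)$ has a $p$-dimensional highest weight module $M(\mu)$ for each value of the highest weight $\mu$. These are the baby Verma modules. For generic $\mu$ they are irreducible, and the defining relation takes the integral form
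\begin{equation}\label{eq:rel}
\bar EF-F\bar E=K-K^{-1},\qquad \bar E=(q-q^{-1})E .
\end{equation}
For $\mu=q^N$ with $0\leq N<p$ they project onto the Weyl module $V(N)$. This paper lifts both the relation and the projection to categories.

\subsubsection*{Categorification}
At generic $q$, Verma modules were categorified by Naisse and Vaz~\cite{NV1,NV2} using the enhanced nilHecke algebras $A_n$. Their commutation relation is a short exact sequence in which $FE$ embeds into $EF$~\cite[Corollary 3.16]{NV2}, and differentials $d_N$ on $A_n$ recover the cyclotomic nilHecke algebras. At a prime root of unity one works with $p$-dg algebras, following Khovanov~\cite{Kh} and Qi~\cite{Qi}. In this setting Khovanov--Qi~\cite{KQ} categorified half of $u_q(\slt)$, and Elias--Qi~\cite{EQ} and Khovanov--Qi--Sussan~\cite{KQS} treated Weyl modules.

Rizzo and Vaz~\cite{RV} combined the two theories. They found a $p$-differential $\dif$ on $A_n$, and functors $\cE$, $\cF$, $\cK$ on the derived category $\cD(A)$, which turn the Grothendieck group into a baby Verma module of generic highest weight. They prove~\eqref{eq:rel} on the Grothendieck group only, and they leave two problems open. The first is to find a categorical commutation relation. The second is to make contact with cyclotomic quotients, the difficulty being that $\dif$ and $d_N$ do not commute. We know of no later progress on either.

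\subsubsection*{What this paper does}
We prove the following.
\begin{enumerate}
\item \emph{The relation lifts, for every prime $p$ and generic highest weight.} We keep $\cD(A)$, $\cE$ and $\cK$, and deform $\cF$ to a functor $\cF'$ which still sends $A_n$ to $A_{n+1}$. There are exact triangles of functors
\[
\Pi\cK^{-1}\to \mathcal{G}\to\cF'\cE,\qquad \mathcal{G}\to\cE\cF'\to\cK ,
\]
where $\Pi$ is the parity shift (Theorem~\ref{thm:main}). Passing to the Grothendieck group gives back the theorem of Rizzo and Vaz.
\item \emph{For $p\geq5$ the natural strengthenings are false.} Let $E$ and $F$ be any bimodule functors on $\cD(A)$ with $F(A_n)\cong A_{n+1}$. There is no exact triangle $FE\to EF\to\cK\oplus\Pi\cK^{-1}$. Moreover, a filtration as in (1), in any order, excludes a nilHecke action on $F^2$ (Theorem~\ref{thm:nogo}). The original functor $\cF$ takes part in such a relation if and only if $p\leq 3$.
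\item \emph{There is a $p$-differential commuting with $d_N$.} It is unique among those which extend the differential of~\cite{KQ} and respect the canonical inclusions $A_n\subset A_{n+1}$. It categorifies $M(q^N)$, with a single exact triangle and with a nilHecke action. The functor to the cyclotomic quotients commutes with both $E$ and $F$ (Theorems~\ref{thm:integral} and~\ref{thm:cyc}).
\end{enumerate}

The idea behind (1) is simple. In terms of supercentral odd generators $\Omega_i$, the canonical inclusion reads $\Omega_i\mapsto\Omega_i+x_{n+1}\Omega_{i+1}$. The inclusion of~\cite{RV} drops the second term, and this makes it commute with $\dif$. But that term is what the commutation relation needs. We restore it, with the dot $x_{n+1}$ replaced by a $\dif$-closed matrix.

Section~\ref{sec:rem} fixes notation, and Sections~\ref{sec:rel}, \ref{sec:obs} and~\ref{sec:dN} prove (1), (2) and (3).

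\subsubsection*{Loose ends}
The obstructions in (2) concern the differential of~\cite{RV}, and we do not study them for other $p$-dg structures on $A_n$. The differential in (3) differs from that of~\cite{RV} and gives integral highest weights only. We do not obtain one structure which both has generic highest weight and commutes with $d_N$.

\section{Reminders}\label{sec:rem}

We work over a field $\Bbbk$ of characteristic $p>0$. All spaces have a $q$-degree, a $\lambda$-degree and a parity, with upward shifts $q$, $\lambda$ and $\Pi$. As usual, $\Pi$ twists left actions by the Koszul sign. A $p$-differential is even and has bidegree $(2,0)$. We write $M^{(j)}$ for the part of $M$ in $\lambda$-degree $j$, and put $\bO_p=\bZ[q]/(1+q^2+\dots+q^{2p-2})$.

\subsection{$p$-complexes and $p$-dg bimodules}
The facts in this subsection are from~\cite[\S2]{KQ} and~\cite{Qi}. For $0\leq j\leq p$ let $V_j=\Bbbk[y]/(y^j)$, where $y$ has bidegree $(2,0)$ and the differential is multiplication by $y$. Every $p$-complex is a direct sum of shifts of the $V_j$, and it is acyclic if only $V_p$ occurs. We use three properties of the homotopy category of $p$-complexes.
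\begin{enumerate}
\item[(C1)] A null-homotopic map $V_j\to W$ sends $1$ into $\dif^{p-j}W$.
\item[(C2)] Ignoring shifts, $V_i\otimes V_j\cong\bigoplus_{s=1}^{m}V_{|i-j|+2s-1}$ with $m=\min(i,j,p-i,p-j)$.
\item[(C3)] For $1\leq n<p$, the nonsplit extensions between shifts of $V_1$ and $V_n$ are, up to shifts and scalars, $q^{2n}V_1\to V_{n+1}\to V_n$ and $q^2V_n\to V_{n+1}\to V_1$.
\end{enumerate}

For a $p$-dg algebra $B$ let $\cD(B)$ be the derived category. Let $\Kz(B)$ be the Grothendieck group of its compact objects modulo $[\Pi M]=-[M]$, which is an $\bO_p[\lambda^{\pm1}]$-module. Short exact sequences give exact triangles. A derived tensor product can be computed by a cofibrant replacement of either factor. Restriction along quasi-isomorphisms of algebras gives equivalences of derived categories of modules and of bimodules, compatible with derived tensor products.

We identify a $p$-dg bimodule with its derived tensor functor and write composition as juxtaposition. Isomorphisms and triangles of functors are always meant in the derived category of bimodules.

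\begin{defn}
A bimodule $X$ is \emph{filtered by} $(Y_1,Y_2,Y_3)$ if there are exact triangles $Y_1\to G\to Y_2$ and $G\to X\to Y_3$ for some $G$.
\end{defn}

\subsection{The $p$-dg nilHecke algebra}
Let $\Pol_n=\Bbbk[x_1,\dots,x_n]$ with $\deg x_i=(2,0)$ and $\dif x_i=x_i^2$, and let $\Sym_n$ be the subalgebra of symmetric polynomials. The nilHecke algebra $\nh_n=\End_{\Sym_n}(\Pol_n)$ is generated by the $x_i$ and the operators $T_i=(x_i-x_{i+1})^{-1}(1-s_i)$. Let $\Pol_nv_n$ be the free module on a generator of degree zero, with
\[
\dif v_n=g_nv_n,\qquad g_n=\sum_{i=1}^n(1-i)x_i .
\]
It induces on $\nh_n$ the differential of~\cite[\S3]{KQ} with parameter $a=-1$:
\begin{equation}\label{eq:KQ}
\dif x_i=x_i^2,\qquad \dif T_i=-1-2x_{i+1}T_i .
\end{equation}
The span $U_n$ of the elements $x_1^{b_1}\dotsm x_n^{b_n}v_n$ with $b_i<i$ is stable under $\dif$. We have
\[
\Pol_nv_n=U_n\otimes\Sym_n,\qquad \nh_n=\End(U_n)\otimes\Sym_n ,
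\]
compatibly with differentials. For $n<p$ the powers of $x_{n+1}$ give $U_{n+1}=U_n\otimes V_{n+1}$. Thus $U_n$ has a tensor factor $V_p$ for $n\geq p$. The inclusion $\nh_n\subset\nh_{n+1}$ sends $f\in\End(U_n)$ to $f\otimes1\in\End(U_{n+1})$. This tower of matrix algebras is studied for its own sake in~\cite{KMZ}.

The ideal $x\Bbbk[x]$ is acyclic, so $\Bbbk\to\Pol_n$ is a quasi-isomorphism. By averaging over $\Sy_n$, so is $\Bbbk\to\Sym_n$ for $n<p$.

\subsection{The enhanced nilHecke algebra}
We follow~\cite[\S2]{NV2}. Let $R_n=\Pol_n\otimes\bigwedge(\omega_1,\dots,\omega_n)$, where $\omega_i$ is odd of bidegree $(-2i,2)$, and let
\[
s_i(\omega_j)=\omega_j+\delta_{ij}(x_i-x_{i+1})\omega_{i+1}.
\]
The algebra $A_n$ consists of the operators on $R_n$ generated by $R_n$ and the $T_i$. It is free over $R_n$ on the $T_w$, $w\in\Sy_n$, and it is generated by $\nh_n$ and $\omega_1$. The \emph{canonical inclusion} $A_n\subset A_{n+1}$ fixes the $x_i$, $T_i$ and $\omega_i$.

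Write $h_s$ for the complete symmetric polynomials. The elements
\[
\Omega_i=\sum_{s=0}^{n-i}(-1)^sh_s(x_{i+s},\dots,x_n)\,\omega_{i+s}\qquad(1\leq i\leq n)
\]
have bidegree $(-2i,2)$ and generate an exterior algebra $\Lambda_n$. One has
\[
A_n=\nh_n\otimes\Lambda_n=\End(U_n)\otimes Z_n,\qquad Z_n=R_n^{\Sy_n}=\Sym_n\otimes\Lambda_n .
\]

By~\cite[\S2.3]{RV}, the differential of Rizzo and Vaz is given by~\eqref{eq:KQ} and $\dif\Omega_i=0$. Their inclusion $\phi_n\colon A_n\to A_{n+1}$ extends $\nh_n\subset\nh_{n+1}$ by $\phi_n(\Omega_i)=\Omega_i$. Their functors on $\cD(A)=\bigoplus_n\cD(A_n,\dif)$ are as follows.
\begin{itemize}
\item $\cF_n\colon\cD(A_n)\to\cD(A_{n+1})$ is induction along $\phi_n$.
\item $\cE_n\colon\cD(A_{n+1})\to\cD(A_n)$ is the bimodule $\Pi\lambda^{-1}q^{2n+1}A_{n+1}$, with left action through $\phi_n$ and differential $b\mapsto\dif b+nx_{n+1}b$.
\item $\cK$ is the shift $\lambda q^{-2n-1}$ on $\cD(A_n)$.
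\end{itemize}
Functors with index $-1$ are zero.

\begin{rem}
The construction in~\cite[\S2]{RV} allows any value of $a$. The values $a=\pm1$ give isomorphic $p$-dg algebras, through $x_i\mapsto x_{n+1-i}$, $T_i\mapsto-T_{n-i}$, $\Omega_i\mapsto\Omega_i$. The arXiv version of~\cite{RV} fixes $a=1$, but the twist in $\cE_n$ and the computation of its class in~\cite[\S3.3]{RV} correspond to $a=-1$. This is why we use~\eqref{eq:KQ}. We read the minus sign in their definition of $\cE$ as $\Pi$.
\end{rem}

\subsection{Baby Verma modules}
The integral form of $M(\mu)$ is free over $\bO_p[\lambda^{\pm1}]$ on $m_0,\dots,m_{p-1}$, with $m_p=0$ and
\[
Km_n=\mu q^{-2n}m_n,\qquad Fm_n=m_{n+1},\qquad \bar Em_n=[n](\mu q^{1-n}-\mu^{-1}q^{n-1})m_{n-1}.
\]
Here $[n]$ is the balanced quantum integer, a unit of $\bO_p$ for $0<n<p$. For $\mu=q^N$ the operator $E$ itself acts, by $Em_n=[n][N+1-n]m_{n-1}$. If $N<p$, then $V(N)$ is the quotient of $M(q^N)$ by the span of the $m_n$ with $n>N$.

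\section{A categorical commutation relation}\label{sec:rel}

\subsection{Reduction to exterior algebras}
For the differential $\dif$ the next lemma is essentially~\cite[\S3.2]{RV}. We need it for a second differential too.

\begin{lem}\label{lem:K0}
Equip $A_n$ with any $p$-differential extending~\eqref{eq:KQ}, and let $P_n=U_n\otimes Z_n=R_nv_n$. Then $A_n\cong P_n\otimes U_n^*$ as left $p$-dg modules. If $n\geq p$, then $\cD(A_n)=0$. If $n<p$, then $P_n$ is compact and cofibrant, and $\Kz(A_n)$ is free over $\bO_p[\lambda^{\pm1}]$ on $[A_n]$.
\end{lem}

\begin{proof}
The algebra $Z_n$ is the centralizer of $\End(U_n)$, so the differential preserves it. Hence $M\mapsto U_n\otimes M$ is an equivalence from $p$-dg $Z_n$-modules to $p$-dg $A_n$-modules, and $A_n\cong P_n\otimes U_n^*$. For $n\geq p$ every $U_n\otimes M$ is acyclic.

Let $n<p$. Then $\dim U_n=n!$ is invertible, so $\Bbbk$ is a summand of $U_n^*\otimes U_n$. Therefore the equivalence preserves and reflects acyclicity, and $P_n$ is a summand of the compact cofibrant module $A_n\otimes U_n$.

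Let $\cT_j\subset\cD(Z_n)$ consist of the objects $\lambda^jW\otimes Z_n$, with $W$ a finite-dimensional $p$-complex in $\lambda$-degree zero. Since $Z_n^{(0)}=\Sym_n$ is quasi-isomorphic to $\Bbbk$, the category $\cT_j$ is equivalent to the homotopy category of such $W$. Since $Z_n$ has no negative $\lambda$-degrees, $\Hom(\cT_i,\cT_j)=0$ for $i<j$. A triangulated category with a semiorthogonal decomposition into Karoubian pieces is Karoubian. So the $\cT_j$ form a semiorthogonal decomposition of the category of compact objects, and $\Kz(A_n)$ is free on $[P_n]$. Finally,
\begin{equation}\label{eq:AP}
[A_n]=\prod_{i=1}^nq^{1-i}[i]\cdot[P_n]
\end{equation}
is a unit multiple of $[P_n]$.
\end{proof}

Until the end of Section~\ref{sec:obs} the differential is $\dif$. For $n<p$ the inclusion of $\bar A_n=\End(U_n)\otimes\Lambda_n$ into $A_n$ is a quasi-isomorphism. If $m,n<p$ and $X$ is a $p$-dg $(A_m,A_n)$-bimodule, its restriction to $(\bar A_m,\bar A_n)$ has the form
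\[
X=U_m\otimes X^\flat\otimes U_n^*
\]
for a $p$-dg $(\Lambda_m,\Lambda_n)$-bimodule $X^\flat$. By the Morita equivalence used above, $X\mapsto X^\flat$ is an exact equivalence of derived categories of bimodules. It respects composition, and $A_n^\flat\cong\Lambda_n$.

\subsection{A deformation of the induction functor}
Let $n\leq p-2$ and consider the element
\[
J=-1\otimes\dif_{V_{n+1}}\in\End(U_n\otimes V_{n+1})\subset A_{n+1}.
\]
It has bidegree $(2,0)$, it satisfies $\dif J=0$, and it commutes with $\End(U_n)$ and $\Lambda_{n+1}$. So the following formulas define a homomorphism of $p$-dg algebras.

\begin{defn}
Let $\psi_n\colon A_n\to A_{n+1}$ kill the symmetric polynomials of positive degree, agree with $\phi_n$ on $\End(U_n)$, and satisfy
\[
\psi_n(\Omega_i)=\Omega_i+J\Omega_{i+1}\qquad(1\leq i\leq n).
\]
Let $\cF'_n$ be induction along $\psi_n$. For $n\geq p-1$ put $\cF'_n=0$.
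\end{defn}

For $n<p$ let $B_n=\Lambda_{n+1}[y]/(y^{n+1})$, with multiplication by $y$ as differential. It is a $p$-dg $(\Lambda_{n+1},\Lambda_n)$-bimodule, where $\Lambda_n$ acts on the right through the homomorphism
\[
\sigma\colon\Lambda_n\to\Lambda_{n+1}[y],\qquad \sigma(\Omega_i)=\Omega_i+y\Omega_{i+1}.
\]

\begin{lem}\label{lem:models}
For $n\leq p-2$ we have $\cE_n^\flat\cong\Pi\lambda^{-1}q^{2n+1}\Lambda_{n+1}$ and $(\cF'_n)^\flat\cong q^{-2n}B_n$. The bimodule $\cF_n^\flat$ is obtained from the latter by replacing $\sigma(\Omega_i)$ with $\Omega_i$.
\end{lem}

\begin{proof}
We have $A_{n+1}=\Pol_{n+1}v_{n+1}\otimes\Lambda_{n+1}\otimes U_{n+1}^*$. The twist by $nx_{n+1}$ cancels the last term of $g_{n+1}$. It therefore turns $\Pol_{n+1}v_{n+1}$ into $U_n\otimes\Sym_n\otimes\Bbbk[x_{n+1}]$. The last two factors are quasi-isomorphic to $\Bbbk$, which gives $\cE_n^\flat$.

Both $\phi_n$ and $\psi_n$ map $\bar A_n$ into $\bar A_{n+1}$. So we may replace the bimodule $A_{n+1}$ by
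\[
\bar A_{n+1}=U_{n+1}\otimes(\Lambda_{n+1}\otimes V_{n+1}^*)\otimes U_n^* .
\]
The right action of $J$ on $V_{n+1}^*$ is $\xi\mapsto-\xi\circ\dif$, which is the differential of $V_{n+1}^*$. Under $V_{n+1}^*\cong q^{-2n}V_{n+1}$ it becomes multiplication by $y$.
\end{proof}

\subsection{The categorical action}

\begin{thm}\label{thm:main}
For every prime $p$, the functor $\cE\cF'$ on $\cD(A)$ is filtered by
\[
(\Pi\cK^{-1},\ \cF'\cE,\ \cK).
\]
Moreover $\cK\cE\cong q^2\cE\cK$, $\cK\cF'\cong q^{-2}\cF'\cK$ and $\cE^p=(\cF')^p=0$, and all these functors preserve compact objects.
\end{thm}

\begin{proof}
The second sentence follows from the definition of $\cK$ and Lemmas~\ref{lem:K0} and~\ref{lem:models}.

Fix $0\leq n\leq p-1$. Let $X$ be $B_n$ viewed as a $(\Lambda_n,\Lambda_n)$-bimodule. Let $Y=B_{n-1}\otimes_{\Lambda_{n-1}}\Lambda_n$, with $Y=0$ for $n=0$. The bimodules $\cE^\flat$ of Lemma~\ref{lem:models} are free on each side and have zero differential, so tensor products with them need not be derived. Thus
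\[
(\cE_n\cF'_n)^\flat\cong\Pi\lambda^{-1}q\,X,\qquad(\cF'_{n-1}\cE_{n-1})^\flat\cong\Pi\lambda^{-1}q\,Y .
\]
The first formula also holds for $n=p-1$, because then $X$ is acyclic.

Inside $X$ consider the subspaces
\[
G_0=y^n\Lambda_n\ \subset\ G=\Lambda_n[y]+\Lambda_n[y]\,y\Omega_{n+1}.
\]
Both are stable under $y$, under left multiplication by $\Lambda_n$, and under right multiplication by the $\sigma(\Omega_i)$. So they are $p$-dg sub-bimodules. The element $y$ acts by zero on $G_0$ and on $X/G$. Hence
\[
G_0\cong q^{2n}\Lambda_n,\qquad X/G=\Omega_{n+1}\Lambda_n\cong\Pi\lambda^2q^{-2n-2}\Lambda_n ,
\]
with the standard bimodule structures. After the shift $\Pi\lambda^{-1}q$ these are $\Pi\cK^{-1}$ and $\cK$.

It remains to show that $G/G_0\cong Y$. Both vanish for $n=0$. For $n\geq1$ the quotient $G/G_0$ is free over the algebra $\Lambda_n[y]/(y^n)=B_{n-1}$, with basis $1$, $y\Omega_{n+1}$. The homomorphisms $\sigma$ for $n$ and for $n-1$ agree on $\Lambda_{n-1}$. So
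\[
Y\to G/G_0,\qquad f\otimes b\mapsto f\sigma(b),
\]
is a well-defined map of $p$-dg bimodules, and it is $B_{n-1}$-linear. The source is free over $B_{n-1}$ on $1\otimes1$ and $1\otimes\Omega_n-\Omega_n\otimes1$. These elements are sent to $1$ and $y\Omega_{n+1}$, so the map is an isomorphism.
\end{proof}

\begin{cor}
The map $[A_n]\mapsto m_n$ identifies $\bigoplus_n\Kz(A_n)$ with $M(\lambda q^{-1})$, and $[\cE]$, $[\cF']=[\cF]$, $[\cK]$ with $\bar E$, $F$, $K$. The filtration of Theorem~\ref{thm:main} descends to~\eqref{eq:rel}.
\end{cor}

\begin{proof}
Both induction functors send $A_n$ to $A_{n+1}$. Lemma~\ref{lem:models} gives
\[
[\cE P_n]=q^{n-1}(\lambda q^{-n}-\lambda^{-1}q^n)[P_{n-1}].
\]
Now use Lemma~\ref{lem:K0} and~\eqref{eq:AP}.
\end{proof}

\section{Obstructions to a stronger relation}\label{sec:obs}

We say that $\nh_2$ \emph{acts on} a bimodule if the latter is isomorphic, in the derived category, to a $p$-dg bimodule with a commuting $p$-dg action of $\nh_2$. Restricting the action to $\End(U_2)$ shows that such a bimodule has the form $V_2\otimes B'$. In other words, a nilHecke action on $F^2$ produces a divided square.

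\begin{thm}\label{thm:nogo}
Let $p\geq5$. For $n=0,1,2$ let $E_n$ be a $p$-dg $(A_n,A_{n+1})$-bimodule, and let $F_n$ be a $p$-dg $(A_{n+1},A_n)$-bimodule with $F_n(A_n)\cong A_{n+1}$. Suppose that each $E_nF_n$ is filtered by $\Pi\cK^{-1}$, $F_{n-1}E_{n-1}$ and $\cK$ in some order. Then:
\begin{enumerate}
\item for $n=1,2$ the order is that of Theorem~\ref{thm:main};
\item $F_2F_1$ is not of the form $V_2\otimes B'$, and so $\nh_2$ does not act on it.
\end{enumerate}
\end{thm}

The proof needs two preparatory steps. Throughout we keep the hypotheses of the theorem and put
\[
\se_n=\Pi\lambda q^{-2n-1}E_n^\flat,\qquad \sff_n=q^{2n}F_n^\flat,\qquad X_n=\se_n\sff_n,\qquad Y_n=\sff_{n-1}\se_{n-1}.
\]
Then $X_n$ is filtered, in some order, by
\begin{equation}\label{eq:three}
q^{2n}\Lambda_n,\qquad Y_n,\qquad \Pi\lambda^2q^{-2n-2}\Lambda_n .
\end{equation}

\subsection{The order of the filtration}
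For a left $p$-dg $\Lambda_n$-module $M$ let $\rho M=\Bbbk\otimes^{\mathbf L}_{\Lambda_n}M$. Filtering $\Lambda_n$ by powers of its augmentation ideal exhibits the $p$-complex $M$ as an iterated extension of the $\Lambda_n^{(j)}\otimes\rho M$. In particular $\rho$ detects isomorphisms. If $\rho M$ vanishes in negative $\lambda$-degrees, we also get $M^{(0)}\cong(\rho M)^{(0)}$ and an exact triangle
\begin{equation}\label{eq:low}
\Lambda_n^{(2)}\otimes M^{(0)}\to M^{(2)}\to(\rho M)^{(2)}
\end{equation}
whose first map is the action.

\begin{lem}\label{lem:fibres}
For $n=0,1,2$ we have $\sff_n\cong\Lambda_{n+1}\otimes V_{n+1}$ in $\cD(\Lambda_{n+1})$, and
\[
\rho\se_n\cong\Bbbk\oplus\Pi\lambda^2q^{-2n-2}\Bbbk .
\]
For $n=1,2$ the order of the filtration is that of~\eqref{eq:three}, and the extensions it induces on $(\rho X_n)^{(0)}$ and $(\rho X_n)^{(2)}$ do not split.
\end{lem}

\begin{proof}
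By hypothesis $\sff_n\otimes U_n^*\cong\Lambda_{n+1}\otimes V_{n+1}\otimes U_n^*$. This is the first claim for $n\leq1$, where $U_n=\Bbbk$. For $n=2$ it gives $\rho\sff_2\otimes V_2\cong V_4\oplus q^2V_2$. By (C2) the summand $V_4$ comes from a summand $V_3$ of $\rho\sff_2$, since for $p>5$ a summand $V_5$ would also produce $V_6$. That summand accounts for everything, so $\rho\sff_2\cong V_3$. The action map $\Lambda_3\otimes\sff_2^{(0)}\to\sff_2$ is then an isomorphism, because it becomes one after applying $\rho$.

We compute $\rho\se_n$ by induction. For $n=0$ the claim is clear, as $\se_0\cong X_0$ and $Y_0=0$. Let $n\in\{1,2\}$. The right module $\rho\sff_{n-1}$ is acyclic outside $\lambda$-degree zero. Truncating by $\lambda$-degree shows that it is isomorphic to $V_n$ with all $\Omega_i$ acting by zero. Hence
\[
\rho Y_n\cong V_n\otimes\rho\se_{n-1}\cong V_n\oplus\Pi\lambda^2q^{-2n}V_n .
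\]
So $\rho X_n\cong\rho\se_n\otimes V_{n+1}$ lives in $\lambda$-degrees $0$ and $2$. In degree $0$ it is an extension, in some order, of $q^{2n}V_1$ and $V_n$. In degree $2$ it is an extension of $q^2V_n$ and $V_1$, shifted by $\Pi\lambda^2q^{-2n-2}$.

Each of these extensions has the form $W\otimes V_{n+1}$. If it split, it would have a summand $V_1$. By (C2), $W$ would have a summand $V_{n+1}$, and then $W\otimes V_{n+1}$ would have a summand $V_3$. This is impossible because $n\leq2$. So both extensions are nonsplit, and (C3) determines the order and shows that they are shifts of $V_{n+1}$.

By (C2) again, $W$ is a shift of $V_1$ or of $V_{p-1}$. The second case would give $V_{p-n-1}$ instead of $V_{n+1}$, and these differ because $p$ is odd. This gives $\rho\se_n$.
\end{proof}

\subsection{The action on floating dots}
Right multiplication by $\Omega_i$ is a homogeneous endomorphism of the left $p$-dg module $\sff_n\cong\Lambda_{n+1}\otimes V_{n+1}$. This module is cofibrant, and the closed endomorphisms of $V_{n+1}$ are the polynomials in $y$. By degrees, the endomorphism is therefore represented by right multiplication by an element
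\[
\sum_{j=i}^{n+1}c^n_{ij}\,y^{j-i}\,\Omega_j,\qquad c^n_{ij}\in\Bbbk .
\]

\begin{prop}\label{prop:coeff}
We have $c^1_{11}c^2_{12}=c^1_{12}c^2_{22}\neq0$.
\end{prop}

\begin{proof}
For a bimodule $B$ let $l_i,r_i\colon B^{(0)}\to B^{(2)}$ be left and right multiplication by $\Omega_i$, and let $\delta_i=r_i-l_i$. Morphisms in the derived category of bimodules commute with these maps up to homotopy.

By Lemma~\ref{lem:fibres} and~\eqref{eq:low} we may identify, in the homotopy category,
\[
\se_n^{(0)}=\Bbbk,\qquad \se_n^{(2)}=\Lambda_n^{(2)}\oplus\Bbbk z_n,\qquad l_i(1)=\Omega_i .
\]
Here $z_n$ has $q$-degree $-2n-2$, with $\dif z_0=0$ and $\dif z_n\in\Bbbk\Omega_n$ for $n\geq1$. By degrees there are scalars $a^n_i$ and $b_n$ with
\[
r_i(1)=a^n_i\Omega_i\quad(i\leq n),\qquad r_{n+1}(1)=b_nz_n .
\]
If $b_n\neq0$ then $\dif z_n=0$. If $\dif z_n=0$, applying $\rho$ shows that $\se_n$ is isomorphic in $\cD(\Lambda_n)$ to the free module on $1$ and $z_n$.

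Let $n\in\{1,2\}$ and assume inductively that $\dif z_{n-1}=0$. Writing $X=X_n$ and $Y=Y_n$, we have
\[
X^{(0)}=V_{n+1},\quad X^{(2)}=\se_n^{(2)}\otimes V_{n+1},\quad
Y^{(0)}=V_n,\quad Y^{(2)}=(\Lambda_n^{(2)}\oplus\Bbbk z_{n-1})\otimes V_n .
\]
On $X$ the map $r_i$ is $\sum_jc^n_{ij}\,r_j\otimes y^{j-i}$. On $Y$ we have
\[
r_i(1)=a_i^{n-1}\sum_jc^{n-1}_{ij}y^{j-i}\Omega_j\quad(i<n),\qquad r_n(1)=b_{n-1}z_{n-1}.
\]
Let the triangles of the filtration be
\[
q^{2n}\Lambda_n\xrightarrow{\ \alpha\ }G\xrightarrow{\ \beta\ }Y,\qquad G\to X\to\Pi\lambda^2q^{-2n-2}\Lambda_n .
\]
Then $G^{(0)}=X^{(0)}$. By the nonsplitting in Lemma~\ref{lem:fibres} we can rescale $\alpha$ and $\beta$ so that $\alpha(1)=y^n$ and $\beta(1)=1$. For the same reason the last map is, on $X^{(2)}$, a nonzero multiple of the projection onto $z_n\otimes1$. We identify $G^{(2)}$ with its kernel.

\emph{Step 1.} Since $\delta_i$ vanishes on $q^{2n}\Lambda_n$, (C1) shows that
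\[
\delta_i(y^n)=(c^n_{ii}a^n_i-1)y^n\Omega_i
\]
lies in $\dif^{p-1}X^{(2)}$. This space is zero, because $\dif^{n+2}X^{(2)}=0$ and $n+2\leq p-1$. Hence
\begin{equation}\label{eq:diag}
c^n_{ii}a^n_i=1\qquad(i\leq n).
\end{equation}

\emph{Step 2.} As $p-n-1\geq2$, two homotopic maps out of $V_{n+1}$ differ on $1$ by an element of the image of $\dif^2$. This image is zero in $Y^{(2)}$, and in $X^{(2)}$ it lies in $q$-degrees at least $2-2n$. So the formulas
\[
l_n(1)=\Omega_n,\qquad \delta_n(1)=c^n_{n,n+1}b_n\,yz_n ,
\]
which hold in $X$ by~\eqref{eq:diag}, also hold in $G$. The map $\beta$ sends $\delta_n(1)$ to $b_{n-1}z_{n-1}-\Omega_n\neq0$. Therefore
\begin{equation}\label{eq:off}
c^n_{n,n+1}b_n\neq0 .
\end{equation}
In particular $\dif z_n=0$, and the induction continues.

\emph{Step 3.} Let $n=2$. In $X$ we have $\delta_1(1)\in c^2_{12}a^2_2\,y\Omega_2+\Bbbk y^2z_2$. The same holds in $G$, since $y^2z_2$ spans the image of $\dif^2$ in this degree. By Step 2 there is thus a scalar $\nu$ such that, on $G^{(0)}$,
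\[
\delta_1=(c^2_{12}a^2_2\,l_2+\nu\delta_2)\circ y .
\]
Evaluating on $1$ and applying $\beta$ gives, in $Y^{(2)}$,
\[
a^1_1c^1_{12}\,y\Omega_2=c^2_{12}a^2_2\,y\Omega_2+\nu\,y(b_1z_1-\Omega_2).
\]
Since $b_1\neq0$ we get $\nu=0$ and $a^1_1c^1_{12}=c^2_{12}a^2_2$. The claim now follows from~\eqref{eq:diag} and~\eqref{eq:off}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Part (1) is contained in Lemma~\ref{lem:fibres}. For (2) let $B=\sff_2\sff_1$, which is $\Lambda_3\otimes V_3\otimes V_2$ as a left module. In the homotopy category the action map $\Lambda_3^{(2)}\otimes B^{(0)}\to B^{(2)}$ is an isomorphism. So $r_1=\sum_jl_j\kappa_j$ for unique endomorphisms $\kappa_j$ of $B^{(0)}=V_3\otimes V_2$. By Proposition~\ref{prop:coeff},
\[
\kappa_2=c^1_{11}c^2_{12}\,(y\otimes1)+c^1_{12}c^2_{22}\,(1\otimes y)
\]
is a nonzero multiple of the differential of $B^{(0)}$. This property is invariant under isomorphisms of $B$.

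Suppose $B\cong V_2\otimes B'$. Tensoring with $V_2$ detects isomorphisms, so the action map of $B'$ is an isomorphism too, and $\kappa_2$ has the form $1\otimes\kappa'$. The differential is $y\otimes1+1\otimes\dif$. Hence $y\otimes1=1\otimes\kappa''$ on $V_2\otimes B'^{(0)}$, up to homotopy, for some $\kappa''$.

The partial trace over $V_2$ gives $0=2\kappa''$, so $y\otimes1$ is null-homotopic. Now $B'^{(0)}$ is not acyclic, so it has a summand $V_j$ with $0<j<p$. The partial trace over $V_j$ shows that $jy$ is null-homotopic on $V_2$. This contradicts (C1), since $p\geq5$.
\end{proof}

\subsection{Consequences}

\begin{cor}
\begin{enumerate}
\item For $p\geq5$, no bimodule functors $E$, $F$ on $\cD(A)$ as above, with $F(A_n)\cong A_{n+1}$, fit into an exact triangle $FE\to EF\to\cK\oplus\Pi\cK^{-1}$ or $\cK\oplus\Pi\cK^{-1}\to EF\to FE$.
\item There is a bimodule functor $E$ such that $E\cF$ is filtered by $\Pi\cK^{-1}$, $\cF E$ and $\cK$ in some order if and only if $p\leq3$. In that case one can take $E=\cE$.
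\end{enumerate}
\end{cor}

\begin{proof}
By the octahedral axiom, a triangle as in (1) gives a filtration with $FE$ first or last. This contradicts Theorem~\ref{thm:nogo}(1).

Right multiplication by $x_2$, $x_3$ and $T_2$ is an action of $\nh_2$ on $\cF_2\cF_1=A_3$. So for $p\geq5$ there is no $E$ as in (2). For $p\leq3$ it suffices to show that $\cF'_n\cong\cF_n$ for $n=0$ and $n=p-2$. The case $n=0$ is trivial. For $n=p-2$ consider the exact sequence
\[
0\to y^{p-1}\Lambda_{p-1}\to\Lambda_{p-1}[y]/(y^p)\to\Lambda_{p-1}[y]/(y^{p-1})\to0 .
\]
It is a sequence of $p$-dg bimodules for either of the two right actions in Lemma~\ref{lem:models}. The middle term is acyclic, and the two actions agree on the left term. So the two right terms are isomorphic in the derived category.
\end{proof}

\begin{rem}
In~\cite[Corollary 3.16]{NV2} the functors $\cK^{\pm1}$ come with multiplicity spaces. These do not help if one keeps $\cE$. Indeed, let $p$ be any prime and suppose there is an exact triangle $F\cE\to\cE F\to Q\otimes\id$, where $Q$ is any $p$-complex. On $\cD(A_{p-1})$ the middle term vanishes. So $Y=F_{p-2}^\flat\otimes_{\Lambda_{p-2}}\Lambda_{p-1}$ is isomorphic to $Q'\otimes\Lambda_{p-1}$ for some $Q'$, and right multiplication by $\Omega_{p-1}$ is null-homotopic on $\rho Y$. But it identifies the two summands of $\rho Y=\rho F_{p-2}^\flat\oplus\rho F_{p-2}^\flat\,\Omega_{p-1}$. This forces $F_{p-2}=0$.
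\end{rem}

\section{A $p$-differential commuting with $d_N$}\label{sec:dN}

Fix $N\geq0$. Up to a sign convention, $d_N$ is the odd derivation of $A_n$ which kills $\nh_n$ and sends $\omega_1$ to $x_1^N$. The map $A_n\to\nh_n^N=\nh_n/(x_1^N)$ killing the $\omega_i$ identifies the homology of $d_N$ with $\nh_n^N$~\cite[\S8.6]{NV1}. In this section all inclusions are the canonical ones.

\subsection{The derivation}
Let $L_n$ be $\Pol_n$ with all $x_i-x_j$ inverted, and let $\hat R_n=L_n\otimes_{\Pol_n}R_n$. The algebra $\hat A_n=\hat R_n\rtimes\Sy_n$ acts faithfully on $\hat R_n$ and contains $A_n$.

Put $\theta_i=s_{i-1}\dotsm s_1(\omega_1)$. Since $s_2,\dots,s_{n-1}$ fix $\omega_1$, the group $\Sy_n$ permutes the $\theta_i$. (A related use of permuted odd generators appears in~\cite{AEHL}.) From $\omega_{i+1}=-T_i(\omega_i)$ and Newton's formula for divided differences we get
\begin{equation}\label{eq:newton}
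\omega_i=\sum_{j\leq i}\theta_j\prod_{k\leq i,\ k\neq j}(x_k-x_j)^{-1}.
\end{equation}
So $\hat A_n$ is free over $L_n$ on the elements $\theta_Iw$, where $\theta_I$ runs through the exterior monomials in the $\theta_i$ and $w\in\Sy_n$.

\begin{prop}
There is a unique family of $p$-differentials $\partial$ on the algebras $A_n$ which extends~\eqref{eq:KQ}, commutes with the canonical inclusions, and commutes with $d_N$. It is determined by
\[
\partial(\omega_1)=Nx_1\omega_1 .
\]
\end{prop}

\begin{proof}
On $A_1$ the degrees force $\partial\omega_1=cx_1\omega_1$, and commuting with $d_N$ forces $c=N$. This proves uniqueness.

For existence, define an $\Sy_n$-equivariant derivation of $\hat R_n$ by $\partial x_i=x_i^2$ and $\partial\theta_i=Nx_i\theta_i$. Extend it to $\hat R_nv_n$ by $\partial v_n=g_nv_n$. The derivation $\partial^p$ of $\hat R_n$ vanishes, because a product of $p$ consecutive integers is zero in $\Bbbk$. The element $v_n$ is differentiated like the monomial $\prod_ix_i^{(p-1)(i-1)}$, so $\partial^p=0$ on $\hat R_nv_n$ too.

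The commutator with this operator is a $p$-differential on $\hat A_n$, given by
\begin{equation}\label{eq:hat}
\partial(fw)=\bigl(\partial f+f\,(g_n-w(g_n))\bigr)w\qquad(f\in\hat R_n,\ w\in\Sy_n).
\end{equation}
In particular $\partial s_i=(x_i-x_{i+1})s_i$, and
\[
\partial T_i=-(x_i+x_{i+1})T_i-s_i=-1-2x_{i+1}T_i .
\]
So $\partial$ maps the generators $x_i$, $T_i$, $\omega_1$ into $A_n$, by formulas independent of $n$. Finally $[\partial,d_N]$ is an odd derivation which kills these generators.
\end{proof}

\subsection{A categorical action}
From now on $A_n$ carries the differential $\partial$. Put $t_n=2n+1-N$.

\begin{defn}
Let $\sF_n$ be the $(A_{n+1},A_n)$-bimodule $A_{n+1}$. Let $\sE_n$ be the $(A_n,A_{n+1})$-bimodule $q^{t_n}A_{n+1}$ with differential $b\mapsto\partial b+t_nx_{n+1}b$.
\end{defn}

The twisted differential is $p$-nilpotent, since left multiplication by a suitable power of $x_{n+1}$ intertwines it with $\partial$.

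For $t\in\bZ$ let $Q_t$ be the $p$-complex $\Bbbk[x]$ with differential $x^r\mapsto(r+t)x^{r+1}$. Then $Q_1$ is a direct sum of shifts of $V_p$. If $m\geq0$ and $m\equiv1-t \bmod p$, the span of $1,\dots,x^{m-1}$ is a subcomplex of $Q_t$ whose quotient is a shift of $Q_1$. So it is quasi-isomorphic to $Q_t$. For $m<p$ it is isomorphic to $V_m$.

\begin{thm}\label{thm:integral}
Let $0\leq n<p$, and let $m\in\{0,\dots,p-1\}$ be the residue of $N-2n$. There is an exact triangle of functors on $\cD(A_n,\partial)$
\[
q^{2n+1-N}V_m\otimes\id\ \to\ \sE_n\sF_n\ \to\ \sF_{n-1}\sE_{n-1},
\]
whose first term has class $[N-2n]$. The $p$-dg algebra $\nh_r$ acts on $\sF^r$ for every $r$. Both functors preserve compact objects, and $[A_n]\mapsto m_n$ identifies $\bigoplus_n\Kz(A_n,\partial)$ with $M(q^N)$ and $[\sE]$, $[\sF]$ with $E$, $F$.
\end{thm}

We prepare the proof with two lemmas. Write $x=x_{n+1}$ and $e=x_1+\dots+x_n$.

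\begin{lem}\label{lem:res}
For $n<p$ there is an isomorphism of $p$-dg $A_n$-modules
\[
q^{-t_n}\sE_n\otimes_{A_{n+1}}P_{n+1}\cong(P_n\otimes Q_{n+1-N})\oplus(P'\otimes Q_1),
\]
where the first summand is $R_n[x]v_{n+1}$ and $P'$ is projective over $A_n$. In particular $\sE_n$ is compact and cofibrant as a left module.
\end{lem}

\begin{proof}
The left-hand side is $R_{n+1}v_{n+1}$ with differential $\partial+t_nx$. Since $g_{n+1}=g_n-nx$, the submodule $R_n[x]v_{n+1}$ is $P_n\otimes Q_{t_n-n}$. By~\eqref{eq:newton} the coefficient of $\theta_{n+1}$ in $\omega_{n+1}$ is $\prod_{k\leq n}(x_k-x)^{-1}$. Hence
\[
\partial\omega_{n+1}\equiv\bigl((N-n)x-e\bigr)\omega_{n+1}\pmod{R_n[x]} .
\]
As $(t_n-n)+(N-n)=1$, the quotient is $P'\otimes Q_1$, where $P'$ is a shift of $P_n$ with differential $\partial-e$.

The $p$-complex $Q_1$ is free over $\Bbbk[\partial]/(\partial^p)$. So $P'\otimes Q_1$ is projective in the abelian category of $p$-dg modules. It therefore splits off, and it is cofibrant and acyclic. The last claim follows by tensoring with $U_{n+1}^*$.
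\end{proof}

The next decomposition underlies the exact sequence of~\cite[\S3]{NV2}, and has a forerunner for KLR algebras in~\cite{KK}. We give a proof which also controls $\partial$. Put
\[
G_0=A_n[x],\qquad G=G_0+A_nT_nA_n,\qquad \Theta=T_n\dotsm T_1\omega_1T_1\dotsm T_n ,
\]
with $G=G_0$ if $n=0$. Let $\epsilon$ be the projection of $\hat A_{n+1}$ onto the sum of the spaces $L_{n+1}\theta_Iw$ with $n+1\in I$ and $w\in\Sy_n$. It is a map of $G_0$-bimodules, and it commutes with $\partial$ by~\eqref{eq:hat}.

\begin{lem}\label{lem:dec}
We have $A_{n+1}=G\oplus G_0\Theta$ and $\epsilon(G)=0$, while
\[
\epsilon(\Theta)=\eta:=\pm\,\theta_{n+1}\prod_{i\leq n}(x_i-x)^{-2}.
\]
For $n\geq1$ the map $a\otimes b\mapsto aT_nb$ is an isomorphism of bimodules $q^{-2}A_n\otimes_{A_{n-1}}A_n\to G/G_0$.
\end{lem}

\begin{proof}
The map $\epsilon$ kills $1$ and $T_n$, hence $G$. Expand each $T_i$ in $\Theta$ as $(x_i-x_{i+1})^{-1}(1-s_i)$. To produce $\theta_{n+1}$ one must pick $s_n\dotsm s_1$ on the left. To land in $\Sy_n$ one must then pick $s_1\dotsm s_n$ on the right. This gives $\epsilon(\Theta)$. It follows that $G_0\Theta$ is free of rank one over $G_0$ and meets $G$ trivially.

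The left $A_{n-1}$-module $A_n$ is free on the elements $x_n^r\omega_n^kT_{n-1}\dotsm T_c$, where $r\geq0$, $k\in\{0,1\}$ and $1\leq c\leq n$. Suppose that
\[
\sum a_{r,k,c}\,T_nx_n^r\omega_n^kT_{n-1}\dotsm T_c\in G_0
\]
with $a_{r,k,c}\in A_n$ not all zero, and take the least $c$ that occurs. The component along the coset $\Sy_ns_n\dotsm s_c$ vanishes. Up to an invertible factor on the right, it equals
\[
\sum_{r,k}a_{r,k,c}\,x^r\bigl(\omega_n+(x_n-x)\omega_{n+1}\bigr)^k .
\]
The coefficient of $\omega_{n+1}$ shows that all $a_{r,1,c}$ vanish, and then so do all $a_{r,0,c}$. This contradiction proves that the map to $G/G_0$ is injective. It is surjective by definition.

Finally, the graded rank of $A_{n+1}$ as a left $A_n$-module is
\[
\mathrm{rk}_n=\frac{(1+q^{-2}+\dots+q^{-2n})(1+\lambda^2q^{-2n-2})}{1-q^2}
=\frac{1}{1-q^2}+q^{-2}\,\mathrm{rk}_{n-1}+\frac{\lambda^2q^{-4n-2}}{1-q^2},
\]
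with $\mathrm{rk}_{-1}=0$. The right-hand side is the graded rank of $G\oplus G_0\Theta$, which is therefore all of $A_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
The bimodule $q^{-t_n}\sE_n\sF_n$ is $A_{n+1}$ with differential $\partial'=\partial+t_nx$. The sub-bimodule $G_0$ is stable under $\partial'$ and equals $Q_{t_n}\otimes A_n$. Since $1-t_n=N-2n$, it is quasi-isomorphic to $V_m\otimes A_n$. The class of $V_m$ in $\bO_p$ is $q^{N-2n-1}[N-2n]$.

For $n\geq1$, the relation $xT_n=T_nx_n-1$ gives
\[
\partial'T_n=-1+(t_n-2)xT_n\equiv t_{n-1}T_nx_n\pmod{G_0}.
\]
So $G$ is stable under $\partial'$, and Lemma~\ref{lem:dec} gives an isomorphism of $p$-dg bimodules
\[
q^{t_n}G/G_0\cong\sF_{n-1}\otimes_{A_{n-1}}\sE_{n-1}.
\]
By Lemma~\ref{lem:res} this computes the derived tensor product.

The map $\epsilon$ identifies $A_{n+1}/G$ with $G_0\eta$, and
\[
\partial'\eta=\bigl((t_n+N-2n)x-2e\bigr)\eta=(x-2e)\eta .
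\]
So $A_{n+1}/G$ is, as a $p$-complex, a shift of $(A_n,\partial-2e)\otimes Q_1$, which is acyclic. The sequence $0\to G_0\to G\to G/G_0\to0$ therefore gives the triangle.

The algebra $\nh_r$ acts on the $(A_{n+r},A_n)$-bimodule $A_{n+r}$ by right multiplication on the last $r$ strands. Lastly $\sF A_n=A_{n+1}$, and Lemma~\ref{lem:res} gives $[\sE P_{n+1}]=q^n[N-n][P_n]$. By~\eqref{eq:AP} this means $[\sE A_{n+1}]=[n+1][N-n][A_n]$, and Lemma~\ref{lem:K0} completes the proof.
\end{proof}

\subsection{Cyclotomic quotients}
The map $A_n\to\nh_n^N$ is a homomorphism of $p$-dg algebras. Let $\cP$ be induction along it. Define $\sE^N_n$ and $\sF^N_n$ like $\sE_n$ and $\sF_n$, with $\nh^N_{n+1}$ in place of $A_{n+1}$. They are the $d_N$-homologies of $\sE_n$ and $\sF_n$. Induction and twisted restriction of this kind are used in~\cite[\S6]{KQS} to categorify Weyl modules.

\begin{thm}\label{thm:cyc}
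We have $\cP\sF\cong\sF^N\cP$ and $\cP\sE\cong\sE^N\cP$. For $N<p$ the functor $\cP$ induces the projection $M(q^N)\to V(N)$ on Grothendieck groups.
\end{thm}

\begin{proof}
Both $\cP\sF_n$ and $\sF_n^N\cP$ are given by the bimodule $\nh_{n+1}^N$. By Lemma~\ref{lem:res}, the functor $\cP\sE_n$ is given by the underived tensor product $\nh_n^N\otimes_{A_n}\sE_n$. We show that the multiplication map from this bimodule to $\sE_n^N$ is a quasi-isomorphism. Since $A_{n+1}\cong P_{n+1}\otimes U_{n+1}^*$, it suffices to do so after tensoring with $P_{n+1}$ over $A_{n+1}$.

Let $I_n\subset\Pol_n$ be the ideal generated by the $h_{N+1-i}(x_1,\dots,x_i)$ for $1\leq i\leq n$. The operator $T_j$ sends the $i$th generator to the next one if $j=i$, and to zero otherwise. So $I_n$ is the $\nh_n$-submodule generated by $x_1^N\Pol_n$, and
\[
C_n:=\nh_n^N\otimes_{A_n}P_n=(\Pol_n/I_n)v_n .
\]
By Lemma~\ref{lem:res}, after discarding an acyclic summand, our map is a shift of the natural map
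\[
C_n\otimes Q_{n+1-N}\to C_{n+1}.
\]
If $n>N$, both sides vanish. If $n\leq N$, then $C_{n+1}$ is the quotient of $C_n[x]$ by $h_{N-n}(x_1,\dots,x_n,x)$, which is monic of degree $N-n$ in $x$. So $C_n\otimes\langle1,\dots,x^{N-n-1}\rangle$ maps isomorphically onto $C_{n+1}$. This is a subcomplex quasi-isomorphic to the source, which proves $\cP\sE\cong\sE^N\cP$.

Let $N<p$. For $n>N$ we have $\nh^N_n=0$. For $n\leq N$ the algebra $\nh_n^N$ is the tensor product of $\End(U_n)$ with a nonzero graded quotient of $\Sym_n$. That quotient is nonnegatively graded with $\Bbbk$ in degree zero, so its Grothendieck group is free on the class of the regular module~\cite[Corollary 2.18]{EQ}. As in Lemma~\ref{lem:K0}, $\Kz(\nh_n^N)$ is then free on $[\nh_n^N]=[\cP A_n]$. Thus $[\cP]$ is surjective, and its kernel is spanned by the $m_n$ with $n>N$.
\end{proof}

\end{document}
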